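\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\quad\rule{4pt}{9pt}\bigbreak}
\def\ll{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{A short proof for disjoint paths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can $k$ prescribed pairs of vertices of a tournament be joined by vertex-disjoint directed paths?
Chudnovsky, Scott and Seymour showed that for fixed $k$ this can be decided in polynomial time. Their theorem applies to all
$d$-path-dominant digraphs, and finds every minimal $k$-tuple of path lengths. We give a short, self-contained proof of
the full theorem, with a smaller exponent in the running time. It consists of one rerouting argument and one exchange argument.
\end{abstract}

\section{Introduction}

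In the {\em $k$ vertex-disjoint paths problem} we are given a digraph $G$ and $k$ pairs $(s_i,t_i)$ of its vertices,
and must decide whether each $s_i$ can be joined to $t_i$ by a directed path, in such a way that no two of the paths meet.
By a theorem of Robertson and Seymour~\cite{RS}, the undirected analogue has a polynomial-time algorithm for each fixed $k$.
For digraphs, Fortune, Hopcroft and Wyllie~\cite{FHW} proved that two pairs already make the problem NP-complete,
so a positive result needs some hypothesis on $G$.

Our digraphs are finite and have no loops or parallel edges, but may have cycles of length two. Paths are directed
and non-null, and $|P|$ is the number of vertices of a path $P$. A digraph is {\em semicomplete} if every two vertices are joined in
at least one direction, and a {\em tournament} if they are always joined in exactly one.
Bang-Jensen and Thomassen~\cite{BT} solved the case $k=2$ for semicomplete digraphs. They also stated that the problem is NP-complete for
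tournaments when $k$ is part of the input; Gomes, Lopes and Sau~\cite{GLS} found a flaw in that argument and supplied a new one.
The case of fixed $k$ was settled by Chudnovsky, Scott and Seymour~\cite{CSS}:

\begin{thm}\label{tour}
For each fixed $k$, there is a polynomial-time algorithm for the $k$ vertex-disjoint paths problem in semicomplete digraphs.
\end{thm}

They went further in two respects, allowing more digraphs and controlling the lengths of the paths.
A path of $G$ with vertices $v_1\ll v_\ell$ in order is {\em minimal} if $G$ has no edge $v_av_b$ with $b\ge a+2$.
For $d\ge 1$, call $G$ {\em $d$-path-dominant} if, whenever $P$ is a minimal path with $|P|=d$ and $v\in V(G)\setminus V(P)$,
some edge joins $v$ and $V(P)$, in one direction or the other. The case $d=1$ gives the semicomplete digraphs.

\begin{thm}\label{lengths}
Fix $d,k\ge 1$. In $d$-path-dominant digraphs, the $k$ vertex-disjoint paths problem can be solved in polynomial time, even if
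the input specifies an upper bound on the length of each of the $k$ paths.
\end{thm}

Both statements come from one theorem, for which we need some more terminology from~\cite{CSS}.
A {\em linkage} for the {\em problem instance} $(G,s_1,t_1\ll s_k,t_k)$ is a sequence $L=(P_1\ll P_k)$ of pairwise vertex-disjoint paths
of $G$, where $P_i$ runs from $s_i$ to $t_i$. Its {\em quality} is $(|P_1|\ll |P_k|)$. The qualities of the instance are those of its
linkages; we order them coordinatewise, and the minimal ones are called {\em key}. Our purpose is to give a short proof of the following.

\begin{thm}\label{main}
For all $d,k\ge 1$ there is an algorithm with these specifications:
\begin{itemize}
\item {\bf Input:} A problem instance $(G,s_1,t_1\ll s_k,t_k)$, with $G$ a $d$-path-dominant digraph on $n$ vertices.
\item {\bf Output:} All the key qualities of the instance.
\item {\bf Running time:} $O(n^t)$, where $t=2k^2(k+d+1)+2k+2$.
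\end{itemize}
\end{thm}

This is the main result of~\cite{CSS} (theorem 1.4 there), except that the exponent in~\cite{CSS} is $6k^2d(k+d)+13k$.
Ours is always smaller, since it is at most $3k^2(k+d)+4k$.
Every quality is at least some key quality, so \ref{main} implies \ref{lengths}, and hence \ref{tour}.

Here is the idea. We grow $k$ minimal paths from $s_1\ll s_k$, a vertex at a time. The last few vertices of a minimal path determine
a set, its ``shadow'', that contains all its earlier vertices. We show that a linkage of key quality can be grown in such an order
that the shadows always contain only a bounded set $Z$ of the vertices still to come. Then any other $k$ disjoint minimal paths with the same
starts, lengths and last few vertices can be completed in the same way, provided that they avoid $Z$. So it is enough to store one
partial solution for each choice of lengths, last few vertices, and $Z$.

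Several of the ingredients are due to others. Growing the paths one vertex at a time goes back to the algorithm for acyclic
digraphs in~\cite{FHW}. Shadows are essentially the sets of ``outward'' vertices of~\cite{CSS}, and our rerouting argument is a pared-down
form of the cyclic rerouting in the proof of theorem 2.1 of~\cite{CSS}. Storing one partial solution that avoids each small set is
Monien's method of representative families~\cite{Monien}; Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS} used it to find long
directed cycles, where again only a bounded part of a long completion has to be avoided. No result of these papers is assumed here.

What is new is the exchange argument, \ref{exchange}, and the much weaker structural statement, \ref{grow}, that suffices for it.
The proof in~\cite{CSS} encodes linkages as paths of an auxiliary digraph. To make this work it needs a nested sequence of subsets of $V(G)$
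separating the used vertices from those still to come, and so it has to keep track of vertices outside the linkage as well.
The same authors explain the need for nesting in section 2 of~\cite{CSS2}, where they extend \ref{tour} to digraphs partitioned into
boundedly many semicomplete parts. Since we store actual partial solutions, we need no nesting, and \ref{grow}
counts only vertices of the linkage. As a result the planar matchings, confusion, rails and tracker of~\cite{CSS} all
disappear, as does its vector-valued shortest path algorithm.

\section{Growing a linkage}

From now on we fix $d,k\ge 1$ and a problem instance $(G,s_1,t_1\ll s_k,t_k)$ with $G$ $d$-path-dominant.
We assume that $s_1\ll s_k$ are distinct, since otherwise there is no linkage. Put
$$m=2dk,\qquad c=k(k+1).$$

A {\em partial linkage} is a sequence $Q=(Q_1\ll Q_k)$ of pairwise vertex-disjoint minimal paths, where $Q_i$ starts at $s_i$.
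We write $V(Q)$ for the union of their vertex sets. A linkage is {\em key} if its quality is key.
Every key linkage is a partial linkage, because an edge that skips forward along one of its paths could be used to shorten that path
without changing the others.

Let $Q=(Q_1\ll Q_k)$ and $L=(P_1\ll P_k)$ be partial linkages. We say $Q$ is a {\em prefix} of $L$ if $Q_i$ is an initial subpath of $P_i$
for each $i$; and if in addition $|V(L)|=|V(Q)|+1$, then $L$ is an {\em extension} of $Q$.

The {\em shadow} $S(P)$ of a path $P$ is defined as follows. If $|P|>m$, it is the set of vertices of $G$ that have no out-neighbour among the
last $m$ vertices of $P$; and if $|P|\le m$, it is empty. A prefix $Q$ of $L$ is {\em light} if each of $S(Q_1)\ll S(Q_k)$ contains at most $c$
vertices of $V(L)\setminus V(Q)$.

\begin{thm}\label{grow}
Let $Q$ be a light prefix of a key linkage $L$, with $Q\ne L$. Then some extension of $Q$ is also a light prefix of $L$.
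\end{thm}
\Proof
Let $L=(P_1\ll P_k)$, $Q=(Q_1\ll Q_k)$ and $A=V(L)\setminus V(Q)$. Let $J$ be the set of all $i$ such that $P_i$ meets $A$; thus
$J\ne \emptyset$. For $i\in J$, let $Q_i^+$ be the initial subpath of $P_i$ with one more vertex than $Q_i$.
If $|S(Q_i^+)\cap A|\le c$ for some $i\in J$, then replacing $Q_i$ by $Q_i^+$ gives the required extension, since the other shadows
do not change and $A$ only shrinks. Suppose then that $|S(Q_i^+)\cap A|>k(k+1)$ for all $i\in J$.
\\
\\
(1) {\em After renumbering the paths, there exists $p\ge 1$ such that $1\ll p\in J$, and $S(Q_i^+)$ contains at least $k+2$ vertices of
$A\cap V(P_{i+1})$ for $1\le i\le p$, where subscripts are read modulo $p$.}
\\
\\
By the pigeonhole principle, for each $i\in J$ there exists $f(i)$ such that $S(Q_i^+)$ contains at least $k+2$ vertices of $A\cap V(P_{f(i)})$.
In particular $f(i)\in J$. So $f$ maps the finite set $J$ into itself, and therefore has a cycle (possibly of length one).
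This proves (1).

\bigskip
Let $1\le i\le p$. Since $S(Q_i^+)\ne\emptyset$, we have $|Q_i^+|>m\ge 2dp$. Divide the last $2dp$ vertices of $Q_i^+$ into consecutive
subpaths $W_i^1\ll W_i^p$, each with $2d$ vertices. By (1), we can choose distinct vertices $r_i^1\ll r_i^p$ of
$S(Q_{i-1}^+)\cap A\cap V(P_i)$, numbered in their order on $P_i$, and different from the first two vertices of $P_i$ in $A$. Thus along $P_i$ we meet, in order,
$$W_i^1\ll W_i^p,\quad \mbox{at least one further vertex},\quad r_i^1\ll r_i^p.$$
(2) {\em For $1\le i,h\le p$, the vertex $r_{i+1}^h$ has an in-neighbour in the second half of $W_i^h$; and if $h\ge 2$, then
$r_i^{h-1}$ has an out-neighbour in the first half of $W_i^h$.}
\\
\\
Each half of $W_i^h$ is a minimal path with $d$ vertices, and so is joined in some direction to every vertex outside it.
Now $r_{i+1}^h$ has no out-neighbour in $W_i^h$, because it belongs to $S(Q_i^+)$; and $r_i^{h-1}$ has no in-neighbour in $W_i^h$,
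because $P_i$ is minimal. Neither vertex lies in $W_i^h$. This proves (2).

\bigskip
By (2), for $1\le i,h\le p$ there is a path $T_i^h$ that runs along a subpath of $W_i^h$ and then takes one edge to $r_{i+1}^h$,
such that
\begin{itemize}
\item if $h=1$, it starts at the first vertex of $W_i^1$; and
\item if $h\ge 2$, it starts at an out-neighbour of $r_i^{h-1}$.
\end{itemize}
These $p^2$ paths are pairwise vertex-disjoint, and each has at most $2d+1$ vertices. For $h<p$ there is an edge from the last vertex of $T_i^h$
to the first vertex of $T_{i+1}^{h+1}$. Hence
$$T_i^1,\ T_{i+1}^2,\ \ldots,\ T_{i+p-1}^p$$
join up to form a path $T_i$ from the first vertex of $W_i^1$ to $r_{i+p}^p=r_i^p$. Let $U_i$ be the subpath of $P_i$ with the same ends. Then
$$|T_i|\le p(2d+1)<2dp+1+p\le |U_i|.$$
Each $T_j^h$ is used in exactly one of $T_1\ll T_p$, so the latter are pairwise vertex-disjoint; and all their vertices lie in
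$U_1\cup\cdots\cup U_p$. Replacing $U_i$ by $T_i$ for $1\le i\le p$ therefore gives a linkage in which $p$ paths are shorter than in $L$ and
the rest are unchanged. This is impossible, since $L$ is key. This proves \ref{grow}.~\bbox

\section{Types and exchange}

The {\em type} of a partial linkage $(Q_1\ll Q_k)$ records, for each $i$, the number $|Q_i|$ and the sequence of the last $m+1$ vertices
of $Q_i$ (all its vertices, if there are fewer). The type determines the shadows $S(Q_1)\ll S(Q_k)$.

\begin{thm}\label{exchange}
Let $Q$ be a light prefix of a linkage of key quality $x$. Then there is a set $Z\subseteq V(G)\setminus V(Q)$ with $|Z|\le kc$,
such that every partial linkage that has the type of $Q$ and is disjoint from $Z$ is a light prefix of some linkage of quality $x$.
\end{thm}
\Proof
Let $L$ be the linkage, let $Q=(Q_1\ll Q_k)$, and put $A=V(L)\setminus V(Q)$ and
$$Z=A\cap (S(Q_1)\cup\cdots\cup S(Q_k)).$$
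Then $|Z|\le kc$, since $Q$ is light. Let $Q'=(Q_1'\ll Q_k')$ be a partial linkage of the same type as $Q$, disjoint from $Z$.

We claim that $Q'$ is disjoint from $A$. Let $v\in V(Q_i')$. If $v$ is one of the last $m+1$ vertices of $Q_i'$, then $v\in V(Q_i)$, and so $v\notin A$.
Otherwise $v$ comes at least two steps before each of the last $m$ vertices of $Q_i'$. Since $Q_i'$ is minimal, it follows that
$v\in S(Q_i')=S(Q_i)$; and since $v\notin Z$, again $v\notin A$. This proves the claim.

The paths $Q_i$ and $Q_i'$ have the same ends and the same number of vertices. So, by the claim, replacing each $Q_i$ by $Q_i'$ in $L$ gives a linkage
$L'$ of quality $x$. Its prefix $Q'$ is light, because $V(L')\setminus V(Q')=A$ and the shadows are unchanged.
This proves \ref{exchange}.~\bbox

\section{The algorithm}

{\bf Proof of \ref{main}.}\ \
A {\em label} is a pair $(\tau,Z)$, where $\tau$ is a type and $Z\subseteq V(G)$ with $|Z|\le kc$. A partial linkage {\em fits} this
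label if it has type $\tau$ and is disjoint from $Z$. The algorithm builds sets $\mathcal{F}_k\ll \mathcal{F}_n$, where $\mathcal{F}_h$ consists of partial linkages
with $h$ vertices.
\begin{itemize}
\item Let $\mathcal{F}_k$ contain just the sequence of one-vertex paths $(s_1\ll s_k)$.
\item For $h=k\ll n-1$ in turn, list all extensions of members of $\mathcal{F}_h$. For each label that is fitted by something on the list,
choose one such extension, and let $\mathcal{F}_{h+1}$ be the set of those chosen.
\item Collect the qualities of all members of $\mathcal{F}_k\cup\cdots\cup \mathcal{F}_n$ that are linkages for the instance, and output the minimal
vectors in this collection.
\end{itemize}
(1) {\em If $x=(x_1\ll x_k)$ is a key quality and $k\le h\le x_1+\cdots+x_k$, then some member of $\mathcal{F}_h$ is a light prefix of a
linkage of quality $x$.}
\\
\\
We use induction on $h$. The claim holds for $h=k$, since one-vertex paths have empty shadows. Suppose that it holds for some $h<x_1+\cdots+x_k$.
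By \ref{grow}, some extension $Q$ of a member of $\mathcal{F}_h$ is a light prefix of a linkage of quality $x$. Let $\tau$ be the type of $Q$,
and let $Z$ be as in \ref{exchange}. Then $Q$ fits the label $(\tau,Z)$, and so some member of $\mathcal{F}_{h+1}$ fits it too.
By \ref{exchange}, that member is a light prefix of a linkage of quality $x$. This proves (1).

\bigskip
When $h=x_1+\cdots+x_k$, the prefix in (1) is the whole linkage. So the collection in the last step contains every key quality. It contains only
qualities, and every quality is at least some key quality; hence its minimal members are exactly the key qualities, and the output is correct.

For the running time, note that there are at most $n^{k(m+2)}$ types and $O(n^{kc})$ choices of $Z$, and so $O(n^{k(m+2)+kc})$ labels. We keep a table
indexed by the labels. A type determines the number of vertices, so each label contributes at most one partial linkage during the whole
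algorithm. Each of these has at most $kn$ candidate extensions, and a candidate can be tested in time $O(n)$. For each extension we run through the
$O(n^{kc})$ labels of its type, and enter it under every vacant label that it fits, in time $O(n)$ per label. The total time is $O(n^t)$, where
$$t=k(m+2)+2kc+2=2k^2(k+d+1)+2k+2.$$
The collection in the last step has at most $n^k$ distinct vectors, and comparing them in pairs takes time $O(n^{2k})$, which is within this bound.
This proves \ref{main}.~\bbox

\end{document}
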